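\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tto}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\id}{\mathrm{id}}
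\newcommand{\cl}{\mathrm{cl}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A Chern-Weil theory for arbitrary Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{2}

\begin{abstract}
We construct a canonical Chern-Weil map for the principal bundles of any Hausdorff Lie groupoid $\Sigma$, without a Cartan connection and without properness. It contains the maps of Accornero, de Melo and Struchiner, and the cohomology of its domain is Morita invariant. In degree $n$ it produces exactly the classes of $B\Sigma$ of Hodge filtration at least $n/2$, and no theory whose connections differ by one-forms produces more. Allowing a fibrewise mean besides the connection, we obtain a commutative model for the whole real cohomology ring of $B\Sigma$.
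\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For a Lie group $G$, compact or not, Chern-Weil theory involves no choice on $G$. Every principal bundle has connections, the algebra $S(\mathfrak g^*)^G$ lists all the forms naturally attached to a connection \cite{FH}, and the position of the resulting classes inside $H^\bullet(BG)$ is known \cite{Bott}. We prove the corresponding statements for Lie groupoids.

The obstacle is that a Lie groupoid $\Sigma\tto M$ acts on the complex $A\to TM$ of its Lie algebroid only up to homotopy, so that it makes no sense to ask an $A$-valued form to be equivariant. Accornero, de Melo and Struchiner \cite{ADS} overcome this by fixing a \textbf{Cartan connection} $\omega\in\Omega^1(\Sigma,t^*A)$. They define principal $(\Sigma,\omega)$-connections and a subalgebra $W(A,D)_{\omega\text{-bas}}$ of the Weil algebra of $A$. Their main theorem says that such a connection on $P\to X$ induces a map of differential graded algebras (dgas)
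\begin{equation}\label{eq:ADS}
W(A,D)_{\omega\text{-bas}}\longrightarrow\Omega(X)
\end{equation}
whose effect in cohomology depends only on $P$ and $\omega$. They point out that $\omega$ need not exist and that the cohomology of the domain depends on it, and they make no claim that this cohomology is $H^\bullet(B\Sigma)$.

We replace $T^*M$ and $A^*$ by two canonical representations of $\Sigma$, in general of infinite rank. Every principal bundle then has an Atiyah sequence, and its splittings are our principal connections. We discuss the following examples.
\begin{itemize}
\item Lie groups and transitive groupoids, where the domain is the algebra of invariant polynomials of the isotropy group.
\item Bundles of Lie groups, including the one used in \cite{ADS} to exhibit the dependence on $\omega$.
\item \'Etale groupoids. Here we find a Chern-Weil class which no theory with coefficients of finite rank, in particular no map \eqref{eq:ADS}, can reach.
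\end{itemize}

\subsection*{The main results}
Manifolds, including spaces of arrows, are Hausdorff and second countable, and cohomology has real coefficients. Let $\Sigma\tto M$ be any Lie groupoid. Its \textbf{Weil algebra} $W(\Sigma)$ is the dga freely generated over $\Omega(M)$, using completed tensor products, by the one-forms on $\Sigma$ whose restriction to the $t$-fibres is left invariant; here $s^*\eta$ is identified with $\eta\in\Omega^1(M)$. It has a canonical basic subalgebra $W(\Sigma)_\bas$.

\begin{theorem*}[Theorem \ref{thm:CW}, Propositions \ref{prop:all_forms} and \ref{prop:ADS}]
Every principal $\Sigma$-bundle $P\to X$ has a principal connection $\theta$. It induces a dga map $\kappa^\theta:W(\Sigma)\to\Omega(P)$ which restricts to
\[
\kappa^\theta:W(\Sigma)_\bas\longrightarrow\Omega(X).
\]
In cohomology, this is a canonical map $\kappa^\univ:H^\bullet(W(\Sigma)_\bas)\to H^\bullet(B\Sigma)$ followed by the classifying homomorphism of $P$. Every form naturally attached to $(P,\theta)$ comes from a unique element of $W(\Sigma)_\bas$. For every Cartan connection $\omega$, the map \eqref{eq:ADS} is the restriction of some $\kappa^\theta$ to a sub-dga.
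\end{theorem*}

Let $F^q$ be the Hodge filtration of the Bott-Shulman complex of $\Sigma$, that is, the subcomplex of forms of degree at least $q$ on the nerve.

\begin{theorem*}[Theorems \ref{thm:cohomology} and \ref{thm:optimal}]
There are canonical isomorphisms
\[
H^n(W(\Sigma)_\bas)\cong\im\bigl(H^n(F^{\up{n/2}})\to H^n(F^{\dn{n/2}})\bigr),
\]
and the image of $\kappa^\univ$ is $F^{\up{n/2}}H^n(B\Sigma)$. This range is optimal: a characteristic class that is represented by a natural form, for any notion of connection in which two connections differ by a one-form with coefficients, comes from $W(\Sigma)_\bas$.
\end{theorem*}

Consequently $H^\bullet(W(\Sigma)_\bas)$ is Morita invariant, equals $H^\bullet(B\Sigma)$ for proper $\Sigma$, and can be computed from $A$ alone in a range given by the connectivity of the $s$-fibres (Subsection \ref{subs:consequences}).

The remaining classes, such as those of a discrete group, need more than a connection. One further datum suffices: a \textbf{mean} along the fibres of $P$, for instance a properly supported fibrewise probability density. It is accounted for by a larger dga $\hW(\Sigma)\supset W(\Sigma)$.

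\begin{theorem*}[Theorems \ref{thm:CW} and \ref{thm:everything}]
For every Lie groupoid there is a canonical isomorphism of algebras $H^\bullet(\hW(\Sigma)_\bas)\cong H^\bullet(B\Sigma)$. A connection and a mean on $P\to X$ induce a dga map $\hW(\Sigma)_\bas\to\Omega(X)$, extending $\kappa^\theta$, which is the classifying homomorphism in cohomology.
\end{theorem*}

The Hausdorff condition, which is not a standing assumption in \cite{ADS}, is needed to reach all characteristic classes; see Subsection \ref{subs:nonHausdorff}.

\subsection*{Related work}
Arias Abad and Crainic asked for a Cartan type model of $H^\bullet(B\Sigma)$ in the introduction of \cite{AC1}, and extended Bott's spectral sequence \cite{Bott} to all Lie groupoids in \cite{AC2}. Models were given by Getzler for group actions \cite{Get}, by Behrend for groupoids with a flat Cartan connection \cite{Beh2}, and by Kraasch-Tarnowsky for proper regular groupoids, see \cite{KT}. The Chern-Weil theory of \cite{LTX} treats a different situation, where the groupoid is the base and the structure group is a Lie group.

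Several of our tools are borrowed. Generating a Weil algebra by the Atiyah sequence, and comparing it with the Hodge filtration, is an idea of Beilinson and Kazhdan for principal group bundles; see the account in \cite{Esn}. We use the theorem of Freed and Hopkins on natural forms \cite{FH} and a cosimplicial contraction from Bhatt and de Jong \cite{BdJ}. The proof of optimality extends the classical argument for Lie groups \cite{BSS,Dup}.

\subsection*{Structure of the paper}
Section \ref{sec:modules} sets up representations of infinite rank. Section \ref{sec:connections} defines principal connections and proves the vanishing result on which the computations rest. Section \ref{sec:weil} introduces the Weil algebras, Section \ref{sec:map} proves the three theorems, and Section \ref{sec:examples} gives examples.

\section{Principal bundles and representations of infinite rank}\label{sec:modules}

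\subsection{The nerve and the Hodge filtration}\label{subs:nerve}
A \textbf{bundle} is a left principal $\Sigma$-bundle $\pi:P\to X$, with momentum map $\mu:P\to M$. For $p,q$ in the same fibre, $[p:q]$ is the arrow with $[p:q]\cdot q=p$. A \textbf{bundle map} $P'\to P$ is an equivariant map. It covers some $f:X'\to X$ and identifies $P'$ with $f^*P$. The product in the tangent groupoid $T\Sigma$ and its action on $TP$ are also written with a dot. We put $A':=\ker(dt)|_M$, so that $\ker(d_gt)=\{0_g\cdot\alpha:\alpha\in A'_{s(g)}\}$.

A point of the nerve $\Sigma_k$ is a family of arrows $(g_{ij})_{0\le i,j\le k}$ with $g_{ij}g_{jl}=g_{il}$. Its vertices are $v_i=t(g_{ij})$. The \textbf{universal bundles}
\[
P_k:=\{(h_0,\dots,h_k)\in\Sigma^{k+1}:t(h_0)=\dots=t(h_k)\}\longrightarrow\Sigma_k,\qquad g_{ij}=h_i^{-1}h_j,
\]
with the action by left multiplication, form a simplicial bundle. Bundle maps $P\to P_k$ correspond to $(k+1)$-tuples of sections of $P$, through $h_i=[p:\sigma_i(\pi(p))]$.

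The Bott-Shulman complex $\Tot\Omega(\Sigma_\bullet)$, with the cup product, computes the algebra $H^\bullet(B\Sigma)$ \cite{BSS}. We set $F^q:=\Tot\Omega^{\ge q}(\Sigma_\bullet)$, and write $F^qH^n(B\Sigma)$ for the image of $H^n(F^q)$.

Given a bundle $P$, let $X_k:=P\times_X\dots\times_XP$, with $k+1$ factors, and let $Q_k$ be the pullback of $P$ to $X_k$. Its tautological sections give simplicial bundle maps
\begin{equation}\label{eq:roof}
P\longleftarrow Q_\bullet\longrightarrow P_\bullet
\qquad\text{over}\qquad
X\longleftarrow X_\bullet\overset{\gamma}{\longrightarrow}\Sigma_\bullet .
\end{equation}
Here $\gamma=\mu$ on $X_0=P$, and $\gamma(p,q)=[p:q]$ on $X_1$. Since $\pi$ is a surjective submersion, $\Omega^q(X_\bullet)$ is a resolution of $\Omega^q(X)$. Hence $\gamma^*$ defines the \textbf{classifying homomorphism} $\cl_P:H^\bullet(B\Sigma)\to H^\bullet(X)$.

\subsection{Admissible modules}
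An \textbf{admissible module} over a manifold $X$ is a Fr\'echet $C^\infty(X)$-module which is a direct summand of $C^\infty(X\times Z)$ for some manifold $Z$. Maps between such modules are always continuous. The symbol $\otimes$ denotes the completed projective tensor product, over $C^\infty(X)$ unless indicated otherwise, and $f^*\cM:=C^\infty(X')\otimes\cM$ for $f:X'\to X$. Since $C^\infty(Z)\otimes_\R C^\infty(Z')=C^\infty(Z\times Z')$, admissible modules are closed under finite sums, tensor products and pullbacks. The powers $\Lambda^m\cM$ and $S^m\cM$ are the usual summands of $\cM^{\otimes m}$.

\begin{lemma}\label{lem:sections}
Let $\varphi:Z\to X$ be a submersion and $E\to Z$ a vector bundle. Then $\Gamma(Z,E)$ is admissible over $X$, and $f^*\Gamma(Z,E)=\Gamma(X'\times_XZ,E)$ for every $f:X'\to X$.
\end{lemma}
\begin{proof}
As $E$ is a summand of a trivial bundle, we may work with functions. Fix a metric on $Z$. The map $(z,w)\mapsto(\varphi(z),\exp_zw)$, for small $w\perp\ker d_z\varphi$, is a tubular neighbourhood $O\subset X\times Z$ of the graph of $\varphi$. Its projection $r:O\to Z$ satisfies $\varphi(r(x,z))=x$ and $r(\varphi(z),z)=z$. Let $c$ be a function supported in $O$ and equal to $1$ on the graph. For every $f$, the restriction map $C^\infty(X'\times Z)\to C^\infty(X'\times_XZ)$ has the $C^\infty(X')$-linear right inverse
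\[
u\longmapsto\bigl[(x',z)\mapsto c(f(x'),z)\,u\bigl(x',r(f(x'),z)\bigr)\bigr].
\]
The resulting idempotent of $C^\infty(X'\times Z)$ is the pullback of the one for $f=\id$.
\end{proof}

\subsection{$\Sigma$-modules}
\begin{definition}
A \textbf{$\Sigma$-module} $\cR$ assigns to each bundle $P\to X$ an admissible module $\cR(P)$ over $X$, contravariantly for bundle maps, so that $f^*\cR(P)\to\cR(f^*P)$ is always an isomorphism. We write $\cR^\Sigma:=H^0(\cR(P_\bullet))$ for its \textbf{invariants}.
\end{definition}

An ordinary representation $V$ gives the $\Sigma$-module of invariant sections of $\mu^*V$. By Lemma \ref{lem:sections}, any vector bundle $E\to M$ gives the coinduced $\Sigma$-module $\cI_E(P):=\Gamma(P,\mu^*E)$ of all sections. We need
\[
\cT:=\cI_{T^*M},\qquad \cI(P):=C^\infty(P),\qquad\bar\cI(P):=C^\infty(P)/C^\infty(X).
\]
The last one is a $\Sigma$-module because $C^\infty(X)\subset C^\infty(P)$ is split by $\sum\lambda_i\sigma_i^*$, where the $\sigma_i$ are local sections and $(\lambda_i)$ is a subordinate partition of unity.

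We call a cosimplicial vector space \textbf{acyclic} if its cohomology vanishes in positive degrees. The following is a form of Shapiro's lemma.

\begin{lemma}\label{lem:Shapiro}
For every $\Sigma$-module $\cR$, the space $(\cI_E\otimes\cR)(P_\bullet)$ is acyclic.
\end{lemma}
\begin{proof}
By \eqref{eq:roof}, $\pi^*\cR(P)\cong\cR(Q_0)\cong\mu^*\cR(P_0)$, naturally in $P$. Therefore
\[
(\cI_E\otimes\cR)(P_\bullet)\cong C^\infty(P_\bullet)\otimes_{C^\infty(M)}\bigl(\Gamma(E)\otimes_{C^\infty(M)}\cR(P_0)\bigr).
\]
The operator $(Ku)(h_0,\dots,h_{k-1})=u(1_{t(h_0)},h_0,\dots,h_{k-1})$ contracts $C^\infty(P_\bullet)$ in positive degrees. It is continuous and $C^\infty(M)$-linear, so it passes to the tensor product.
\end{proof}

\section{Principal connections}\label{sec:connections}

\subsection{The coadjoint module}
By Lemma \ref{lem:sections}, $\cB(P):=\Gamma(X_1,\gamma^*T^*\Sigma)$ is a $\Sigma$-module. Its elements are smooth families of covectors $\phi_{p,q}\in T^*_{[p:q]}\Sigma$.

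\begin{definition}
The \textbf{coadjoint module} $\cA(P)\subset\cB(P)$ consists of the $\phi$ such that
\begin{equation}\label{eq:mult}
\phi_{p,r}(\xi\cdot\zeta)=\phi_{p,q}(\xi)+\phi_{q,r}(\zeta)
\end{equation}
for all $(p,q,r)\in X_2$ and all composable $\xi\in T_{[p:q]}\Sigma$ and $\zeta\in T_{[q:r]}\Sigma$.
\end{definition}

For a Lie group, $\phi\mapsto(p\mapsto\phi_{p,p})$ identifies $\cA$ with the coadjoint representation.

\begin{lemma}
The functor $\cA$ is a $\Sigma$-module.
\end{lemma}
\begin{proof}
Choose a vector bundle map $\varpi:T\Sigma\to s^*A'$ with $\varpi(0_g\cdot\alpha)=\alpha$. Suppose first that $P$ has a section $\sigma$, and let $o$ denote its value in the fibre under consideration. For $\phi\in\cB(P)$, $g=[p:o]$ and $\xi\in T_g\Sigma$, put
\[
\psi_p(\xi):=\phi_{p,o}\bigl(\xi-0_g\cdot\varpi(\xi)\bigr)+\phi_{o,o}(\varpi(\xi)).
\]
Then $\psi_p(0_g\cdot\alpha)=\phi_{o,o}(\alpha)$ is independent of $p$. For $\xi\in T_{[p:q]}\Sigma$, define
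\[
(e_\sigma\phi)_{p,q}(\xi):=\psi_p(\xi\cdot\zeta)-\psi_q(\zeta),\qquad\zeta\in T_{[q:o]}\Sigma,\quad dt(\zeta)=ds(\xi).
\]
Changing $\zeta$ by $0_{[q:o]}\cdot\alpha$ changes $\xi\cdot\zeta$ by $0_{[p:o]}\cdot\alpha$, so the choice of $\zeta$ is irrelevant. Taking $\zeta\in\ker\varpi$ shows that $e_\sigma$ is a continuous $C^\infty(X)$-linear endomorphism of $\cB(P)$. The family $e_\sigma\phi$ satisfies \eqref{eq:mult} by telescoping. If $\phi$ satisfies \eqref{eq:mult}, then $\psi_p=\phi_{p,o}$ and $e_\sigma\phi=\phi$.

For general $P$, it follows that $\sum\lambda_ie_{\sigma_i}$ is a projection of $\cB(P)$ onto $\cA(P)$. Its pullback along $f$ is the projection onto $\cA(f^*P)$ built from the $f^*\lambda_i$ and $f^*\sigma_i$.
\end{proof}

\subsection{The Atiyah sequence}
Let $\cE(P)$ be the module of pairs $(\beta,\phi)\in\Omega^1(P)\oplus\cA(P)$ such that
\begin{equation}\label{eq:E}
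\beta(u)-\beta(v)=\phi_{p,q}\bigl(d\gamma(u,v)\bigr),\qquad(u,v)\in T_{(p,q)}X_1 .
\end{equation}
The maps $\eta\mapsto(\pi^*\eta,0)$ and $(\beta,\phi)\mapsto\phi$ give the \textbf{Atiyah sequence}
\begin{equation}\label{eq:Atiyah}
0\longrightarrow\Omega^1(X)\longrightarrow\cE(P)\longrightarrow\cA(P)\longrightarrow0,
\end{equation}
which is natural for bundle maps.

\begin{lemma}\label{lem:split}
The sequence \eqref{eq:Atiyah} is split exact.
\end{lemma}
\begin{proof}
For $\phi=0$, equation \eqref{eq:E} says that $\beta$ descends to $X$. Given a section, put $g(p):=[p:o]$ and $\beta_p:=\phi_{p,o}\circ d_pg$. Differentiating $g(p)=[p:q]\,g(q)$ and applying \eqref{eq:mult} gives \eqref{eq:E}. These local splittings can be combined by a partition of unity.
\end{proof}

\begin{definition}
A \textbf{principal connection} on $P$ is a $C^\infty(X)$-linear retraction $\theta:\cE(P)\to\Omega^1(X)$. A \textbf{mean} on $P$ is a $C^\infty(X)$-linear retraction $\nu:C^\infty(P)\to C^\infty(X)$.
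\end{definition}

We have seen that both exist. A connection is the same as a splitting $\cA(P)\to\cE(P)$. Composing the latter with $\cE(P)\to\cE(f^*P)$ and extending linearly to $\cA(f^*P)=f^*\cA(P)$, we obtain the unique connection $f^*\theta$ compatible with $\theta$ under pullback. Means pull back because $\cI$ is a $\Sigma$-module.

\begin{example}
Both data can be produced from ordinary geometric objects. A properly supported fibrewise probability density defines a mean $\nu$ by integration. Together with an arbitrary Ehresmann connection on $\pi$, it defines the principal connection
\[
\theta(\beta,\phi)(Y):=\nu\bigl(\beta(\mathrm{hor}\,Y)\bigr),\qquad Y\in\mathfrak X(X).
\]
\end{example}

\subsection{Cartan connections}
Let $\omega$ be a Cartan connection. It makes $A$ a representation, it restricts to the identity on $A=\ker(ds)|_M$, and $\omega(\xi\cdot\zeta)=\omega(\xi)+g\cdot\omega(\zeta)$ for $\xi\in T_g\Sigma$. By \cite[\S3.2]{ADS}, principal $(\Sigma,\omega)$-connections are the forms $\vartheta\in\Omega^1(P,\mu^*A)$ such that
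\begin{equation}\label{eq:omega_conn}
\vartheta(u)-[p:q]\cdot\vartheta(v)=\omega\bigl(d\gamma(u,v)\bigr),\qquad(u,v)\in T_{(p,q)}X_1.
\end{equation}
Their normalisation on vertical vectors is the case $p=q$, $v=0$.

\begin{lemma}\label{lem:Cartan}
There is a surjection $\theta\mapsto\theta_\omega$ from principal connections to principal $(\Sigma,\omega)$-connections on $P$, compatible with pullback.
\end{lemma}
\begin{proof}
For an invariant section $a$ of $\mu^*A^*$, the family $j(a)_{p,q}:=a_p\circ\omega_{[p:q]}$ satisfies \eqref{eq:mult}. Comparing \eqref{eq:E} and \eqref{eq:omega_conn}, the forms $\vartheta$ correspond bijectively to the $C^\infty(X)$-linear lifts $a\mapsto(a\circ\vartheta,j(a))$ of $j$ to $\cE(P)$. A splitting of \eqref{eq:Atiyah} gives such a lift, which defines $\theta_\omega$.

Every lift arises in this way because $j$ has a left inverse. Given a section of $P$, send $\phi$ to the invariant section with value $\phi_{o,o}|_A$ at $o$; in general, use a partition of unity.
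\end{proof}

\subsection{The universal bundles}
Put $\cN^k:=\bigoplus_{i=0}^k\Gamma(\Sigma_k,v_i^*A'^*)$. This is a cosimplicial module, on which $\varphi:[k]\to[l]$ acts by pulling back the $i$-th summand into the $\varphi(i)$-th.

\begin{lemma}\label{lem:second_sequence}
There is an exact sequence of cosimplicial modules, split in each degree,
\[
0\longrightarrow\cT(P_\bullet)\longrightarrow\cE(P_\bullet)\longrightarrow\cN^\bullet\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
Let $P=P_k$. Then $\mu$ is a submersion, and the kernel of $d\mu$ at $p=(h_i)$ consists of the vectors $\alpha_p:=(0_{h_i}\cdot\alpha_i)_i$, with $\alpha=(\alpha_i)$ in the fibre of $\bigoplus_iv_i^*A'$ at $\pi(p)$. Under $X_1\cong\Sigma\times_MP$ the map $\gamma$ is the first projection. So it is a submersion, and $\ker d_{(p,q)}\gamma$ consists of the pairs $(\alpha_p,\alpha_q)$.

Hence, given $\beta\in\Omega^1(P)$, equation \eqref{eq:E} has a solution $\phi\in\cB(P)$ if and only if $\beta(\alpha_p)$ does not depend on the point $p$ of the fibre. The solution is unique. It satisfies \eqref{eq:mult}: for $w\in T_rP$ with $d\mu(w)=ds(\zeta)$, both sides equal $\beta(\xi\cdot\zeta\cdot w)-\beta(w)$.

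Thus $\cE(P_k)$ is the module of one-forms on $P_k$ whose restriction to $\ker d\mu$ is the pullback of an element of $\cN^k$. Those with zero restriction are the forms $\tau\circ d\mu$ with $\tau\in\cT(P_k)$, and a complement to $\ker d\mu$ splits the sequence. The maps are cosimplicial because $\varphi$ acts on $P_\bullet$ by $(h_0,\dots,h_l)\mapsto(h_{\varphi(0)},\dots,h_{\varphi(k)})$.
\end{proof}

The next statement does the work that averaging does for compact groups.

\begin{proposition}\label{prop:vanishing}
For $m\ge1$ and every $\Sigma$-module $\cR$, the space $\Lambda^m\cE(P_\bullet)\otimes\cR(P_\bullet)$ is acyclic, and its $H^0$ is $(\Lambda^m\cT\otimes\cR)^\Sigma$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:second_sequence}, it has a finite filtration with quotients $\Lambda^j\cN\otimes\Lambda^{m-j}\cT\otimes\cR$, $0\le j\le m$. The term $j=0$ is a subspace. It is a summand of $\cT\otimes\Lambda^{m-1}\cT\otimes\cR$, so it is acyclic by Lemma \ref{lem:Shapiro}.

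It remains to see that the terms with $j\ge1$ have no cohomology in any degree. Each is a summand of a cosimplicial space of the form $B^\bullet=\cN^\bullet\otimes\mathcal Q^\bullet$. We have $B^k=\bigoplus_{i=0}^kB^k_i$, with $\varphi(B^k_i)\subset B^l_{\varphi(i)}$. For an order preserving map $\epsilon:[k]\to[1]$, let $h_\epsilon$ be the projection of $B^k$ onto the sum of the $B^k_i$ with $\epsilon(i)=0$. Then $h_\epsilon\circ\varphi=\varphi\circ h_{\epsilon\varphi}$, and the two constant maps $\epsilon$ give $\id$ and $0$. So the identity of $B^\bullet$ is cosimplicially homotopic to zero, as in \cite[Example 2.16]{BdJ}.
\end{proof}

\section{The Weil algebra of a Lie groupoid}\label{sec:weil}

\subsection{Free dgas}
In this section a dga is non-negatively graded and graded commutative, with complete locally convex components, a continuous differential and a separately continuous product. Morphisms are continuous. We write $\Sym$ for the direct sum of the completed graded symmetric powers, and $[-1]$ for raising degrees by one.

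\begin{lemma}\label{lem:free}
Let $\cM$ be an admissible module over $X$, graded in degrees $0$ and $1$. There is a dga $W(X,\cM)$, containing $\Omega(X)$ and $\cM$, with the following properties.
\begin{enumerate}
\item Given a dga map $\Omega(X)\to B$ and a graded $C^\infty(X)$-linear map $\cM\to B$, there is a unique dga map $W(X,\cM)\to B$ extending both.
\item Let $G_p$ be the closed span of the products of elements of $\Omega(X)$, elements of $\cM$, and at most $p$ elements of $d\cM$. Multiplication gives an isomorphism
\[
\Omega(X)\otimes\Sym(\cM)\otimes\Sym^p(\cM[-1])\cong G_p/G_{p-1}.
\]
\item There are a dga retraction $r$ onto $\Omega(X)$ and an operator $K$ of degree $-1$ with $dK+Kd=\id-r$ and $K(G_p)\subset G_{p-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\cM=C^\infty(X)\otimes_\R V$, where $V=C^\infty(Z^0)\oplus C^\infty(Z^1)[-1]$. Take
\[
W(X,\cM):=\bigoplus_{a,b}\Omega(X)\otimes_\R\Sym^a_\R(V)\otimes_\R\Sym_\R^b(dV),\qquad dV:=V[-1],
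\]
with the differential extending that of $\Omega(X)$ and $v\mapsto dv$. Separately continuous multilinear maps on Fr\'echet spaces are continuous \cite[III.5]{Sch}, which gives (1). The subspace $G_p$ is given by $b\le p$, which gives (2). Let $K_0$ be the $\Omega(X)$-linear derivation with $K_0(m)=0$ and $K_0(dm)=m$ for $m\in\cM$. Then $dK_0+K_0d$ is multiplication by the weight $a+b$. For (3), let $r$ be the projection to weight zero, and divide $K_0$ by the weight where it is positive.

A general $\cM$ is the image of an idempotent $e$ of such a module. By (1), $e$ extends to an idempotent dga map. This map preserves $G_p$, commutes with $K_0$ and $r$, and acts on $G_p/G_{p-1}$ by the symmetric powers of $e$. Its image has the three properties.
\end{proof}

\subsection{Natural forms}
Let $\cM$ be an admissible module over $N$, placed in degree $1$. A \textbf{test pair} on a manifold $X$ consists of a map $f:X\to N$ and a $C^\infty(N)$-linear map $\eta:\cM\to\Omega^1(X)$. A \textbf{natural $n$-form} is a rule $(f,\eta)\mapsto\chi(f,\eta)\in\Omega^n(X)$, defined for all $X$, which commutes with pullback along smooth maps. By Lemma \ref{lem:free}(1), each element of $W^n(N,\cM)$ defines one.

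\begin{theorem}[{Freed and Hopkins \cite[\S7]{FH}}]\label{thm:FH}
Let $L$ be a finite dimensional vector space. The natural forms of pairs $(f:X\to N,\ \eta\in\Omega^1(X,L))$ correspond bijectively to the elements of $\Omega(N)\otimes_\R\Lambda L^*\otimes_\R SL^*$, evaluated on $df$, $\eta$ and $d\eta$.
\end{theorem}

\begin{proposition}\label{prop:natural}
For every admissible $\cM$ in degree $1$, the map from $W^n(N,\cM)$ to natural $n$-forms is bijective.
\end{proposition}
\begin{proof}
The statement passes to summands, so let $\cM=C^\infty(N)\otimes_\R V$ with $V=C^\infty(Z)$. Then $\eta$ is a continuous linear map $V\to\Omega^1(X)$. Let $\chi$ be a natural form.

We first reduce to $\eta$ of finite rank. On $X=\R^m$, Taylor's formula gives $\eta=\eta_0+\sum x_ix_j\eta_{ij}$, with $\eta_0$ of finite rank and the $\eta_{ij}$ continuous. Both $\eta$ and $\eta_0$ are pullbacks of $\eta_0+\sum s_{ij}\eta_{ij}$ from $\R^m\times\R^{m^2}$, along $s_{ij}=x_ix_j$ and $s_{ij}=0$. These two maps have the same first jet at the origin, so $\chi(f,\eta)$ and $\chi(f,\eta_0)$ agree there.

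Now apply Theorem \ref{thm:FH} to the finite dimensional subspaces of the dual $V'$. We find that $\chi$ determines, and is determined by, multilinear maps
\[
\chi_{ab}:(V')^{a+b}\to\Omega^{n-a-2b}(N),
\]
alternating in the first $a$ arguments and symmetric in the last $b$. An element $w\in W^n(N,\cM)$ is a collection of smooth maps $w_{ab}:Z^{a+b}\to\Omega^{n-a-2b}(N)$ with the same symmetries. If $\chi$ comes from $w$, then
\begin{equation}\label{eq:kernel}
w_{ab}(z_1,\dots,z_{a+b})=\chi_{ab}(\delta_{z_1},\dots,\delta_{z_{a+b}}).
\end{equation}
This proves injectivity.

Next let $\ell_1,\dots,\ell_{a+b}:V\to C^\infty(Y)$ be continuous linear maps, seen as families $\ell_i(y)\in V'$. On $Y\times N\times\R^{a+2b}$, evaluate $\chi$ on the projection to $N$ and
\[
\eta=\sum_{i\le a}\ell_i\,dx_i+\sum_{j\le b}\ell_{a+j}\,p_j\,dq_j .
\]
On the slice through $y$, at the origin of $\R^{a+2b}$, the coefficient of the volume form of $\R^{a+2b}$ is $\pm a!\,b!\,\chi_{ab}(\ell_1(y),\dots,\ell_{a+b}(y))$. So this expression is smooth on $Y\times N$. In particular \eqref{eq:kernel} defines an element $w$. Subtracting it, we may assume that the $\chi_{ab}$ vanish on tuples of Dirac measures.

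Fix all arguments of $\chi_{ab}$ but one, and evaluate on tangent vectors at a point of $N$. By the previous paragraph, the resulting functional on $V'$ is smooth along smooth curves, hence bounded \cite[2.11]{KM}. As $V$ is a reflexive Fr\'echet space, its strong dual is bornological \cite[IV.6.6]{Sch}, so the functional is given by an element of $V$. It is therefore zero if it vanishes on Dirac measures. Applying this to one argument at a time gives $\chi_{ab}=0$.
\end{proof}

\subsection{The Weil algebra and its basic subalgebra}
For a bundle $P\to X$, let $W(P)$ be universal among dgas $B$ equipped with a dga map $\Omega(X)\to B$ and a $C^\infty(X)$-linear extension $\cE(P)\to B^1$ of its restriction to $\Omega^1(X)$. Define $\hW(P)$ by requiring in addition a $C^\infty(X)$-linear extension $\cI(P)\to B^0$ of $C^\infty(X)\to B^0$. Both algebras exist, since a connection and a mean identify them with
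\begin{equation}\label{eq:identify}
W(X,\cA(P)[-1])\qquad\text{and}\qquad W\bigl(X,\bar\cI(P)\oplus\cA(P)[-1]\bigr).
\end{equation}
They are contravariant functors of $P$.

The filtration $G$ counts the factors from $d\cE(P)$ and $d\cI(P)$, so it is natural and independent of \eqref{eq:identify}. It is finite in each degree. By Lemma \ref{lem:free}(2), multiplication gives natural isomorphisms
\begin{align}
\gr^G_pW^n&\cong\Lambda^{n-2p}\cE\otimes S^p\cA,\label{eq:grW}\\
\gr^G_p\hW^n&\cong\bigoplus_{b+c=p}\ \varinjlim_m\ S^m\cI\otimes\Lambda^{n-b-2c}\cE\otimes\Lambda^b\bar\cI\otimes S^c\cA.\label{eq:grhW}
\end{align}
The limit is taken along multiplication by $1\in\cI$. Here we have used that splittings identify $\Lambda\cE$ with $\Omega(X)\otimes\Lambda\cA$, and $S^m\cI$ with $\bigoplus_{j\le m}S^j\bar\cI$.

\begin{definition}
The \textbf{Weil algebra} of $\Sigma$ is $W(\Sigma):=W(P_0)$. Its \textbf{basic subalgebra} is $W(\Sigma)_\bas:=H^0(W(P_\bullet))$, the equalizer of the two dga maps $W(P_0)\tto W(P_1)$. The dgas $\hW(\Sigma)$ and $\hW(\Sigma)_\bas$ are defined in the same way.
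\end{definition}

Since $P_0$ is $s:\Sigma\to M$, the proof of Lemma \ref{lem:second_sequence} shows that this agrees with the description of $W(\Sigma)$ in the introduction.

\section{The characteristic map}\label{sec:map}

\subsection{The construction}
By Lemma \ref{lem:free}(3), each inclusion $\Omega(\Sigma_k)\to W(P_k)$ is a quasi-isomorphism. Hence so is the second of the two multiplicative maps
\begin{equation}\label{eq:zigzag}
W(\Sigma)_\bas\longrightarrow\Tot W(P_\bullet)\longleftarrow\Tot\Omega(\Sigma_\bullet).
\end{equation}
This defines an algebra map $\kappa^\univ:H^\bullet(W(\Sigma)_\bas)\to H^\bullet(B\Sigma)$. Using $\hW$ instead, we obtain $\hat\kappa^\univ$.

\begin{theorem}\label{thm:CW}
Let $\Sigma$ be a Lie groupoid and $\theta$ a principal connection on a bundle $P\to X$. There is a dga map $\kappa^\theta:W(\Sigma)\to\Omega(P)$, compatible with pullback, which sends $W(\Sigma)_\bas$ into $\Omega(X)$. The induced map
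\[
H^\bullet(W(\Sigma)_\bas)\longrightarrow H^\bullet(X)
\]
is $\cl_P\circ\kappa^\univ$; in particular it is independent of $\theta$. A mean $\nu$ extends $\kappa^\theta$ to a map $\kappa^{\theta,\nu}$ on $\hW(\Sigma)$, for which the same statements hold with $\hat\kappa^\univ$.
\end{theorem}
\begin{proof}
By the universal property, a connection on $P$ is the same as a dga retraction $W(P)\to\Omega(X)$. Pull $\theta$ back to the bundles $Q_k$ of \eqref{eq:roof}. This gives a map of cosimplicial dgas
\[
W(P_\bullet)\longrightarrow W(Q_\bullet)\longrightarrow\Omega(X_\bullet)
\]
whose restriction to $\Omega(\Sigma_\bullet)$ is $\gamma^*$. Let $\kappa^\theta$ be its component in cosimplicial degree zero. It maps the equalizer $W(\Sigma)_\bas$ to the equalizer $\Omega(X)$.

Let $\chi\in W(\Sigma)_\bas$ be closed, and let $c$ be a Bott-Shulman cocycle cohomologous to it in $\Tot W(P_\bullet)$. Then $\kappa^\theta(\chi)$ is cohomologous to $\gamma^*c$ in $\Tot\Omega(X_\bullet)$, which is the asserted formula. A pair $(\theta,\nu)$ is a retraction $\hW(P)\to\Omega(X)$, and the same argument applies.
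\end{proof}

A \textbf{characteristic form} is a rule $(P,\theta)\mapsto\chi(P,\theta)\in\Omega(X)$ which commutes with pullback along bundle maps.

\begin{proposition}\label{prop:all_forms}
The maps $\kappa^\theta$ identify $W(\Sigma)_\bas$ with the dga of all characteristic forms.
\end{proposition}
\begin{proof}
Fix a connection on $P_k$. A connection on $f^*P_k$ differs from its pullback by a linear map $f^*\cA(P_k)\to\Omega^1(X)$. So test pairs for $\cA(P_k)$ correspond to isomorphism classes of tuples $(P,\theta,\sigma_0,\dots,\sigma_k)$, where the $\sigma_i$ are sections. By Proposition \ref{prop:natural}, $W(P_k)$ is the algebra of forms naturally attached to such tuples. The two maps $W(P_0)\to W(P_1)$ are given by forgetting one of the sections. Hence the basic elements are the natural forms of $(P,\theta,\sigma)$ that do not depend on $\sigma$. As sections exist locally, these are the characteristic forms.
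\end{proof}

\begin{proposition}\label{prop:ADS}
For every Cartan connection $\omega$ there is an injective dga map $i_\omega:W(A,D)_{\omega\text{-bas}}\to W(\Sigma)_\bas$ such that $\kappa^\theta\circ i_\omega$ is the map \eqref{eq:ADS} of $\theta_\omega$. All the maps \eqref{eq:ADS} arise in this way.
\end{proposition}
\begin{proof}
The map \eqref{eq:ADS} commutes with pullback at the level of forms \cite[\S5.4]{ADS}. So Lemma \ref{lem:Cartan} and Proposition \ref{prop:all_forms} give $i_\omega$ and the last assertion.

The dga $W(A,D)$ is freely generated by $C^\infty(M)$ and $\Gamma(A^*)$ \cite[\S4.2]{ADS}; that is, it is $W(M,\Gamma(A^*)[-1])$. On a bundle with a section $\sigma$ and a principal $(\Sigma,\omega)$-connection $\vartheta$, the map \eqref{eq:ADS} is evaluation on the test pair $(\mu\circ\sigma,\sigma^*\vartheta)$. Every test pair occurs \cite[\S3.3]{ADS}, so $i_\omega$ is injective by Proposition \ref{prop:natural}.
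\end{proof}

\subsection{The cohomology of the basic subalgebras}
The first part of the next theorem says that $W(\Sigma)_\bas$ has the shape of a Cartan model, with $\cT$ and $\cA$ in place of $T^*M$ and $\mathfrak g^*$.

\begin{theorem}\label{thm:cohomology}
For every Lie groupoid,
\[
\gr^G_pW^n(\Sigma)_\bas\cong(\Lambda^{n-2p}\cT\otimes S^p\cA)^\Sigma .
\]
Moreover there are canonical isomorphisms, compatible with the maps to $H^n(B\Sigma)$,
\[
H^n(W(\Sigma)_\bas)\cong\im\bigl(H^n(F^{\up{n/2}})\to H^n(F^{\dn{n/2}})\bigr).
\]
In particular, the image of $\kappa^\univ$ in degree $n$ is $F^{\up{n/2}}H^n(B\Sigma)$.
\end{theorem}
\begin{proof}
By \eqref{eq:grW}, Proposition \ref{prop:vanishing} and induction on $p$,
\begin{equation}\label{eq:acyclic}
G_pW^n(P_\bullet)\ \text{ is acyclic whenever }\ 2p<n .
\end{equation}
For $2p\le n$ we thus have $H^1(G_{p-1}W^n(P_\bullet))=0$, so $\gr_p^GW^n(\Sigma)_\bas=H^0(\gr^G_pW^n(P_\bullet))$. Proposition \ref{prop:vanishing} now gives the first assertion.

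Write $C:=W(\Sigma)_\bas$ and $T:=\Tot W(P_\bullet)$, and filter both by $F^qW^n:=G_{n-q}W^n$. This filtration is preserved by $d$ and by the operators $r$ and $K$ of Lemma \ref{lem:free}, and it restricts to $\Omega^{\ge q}$ on forms. Hence $\Omega^{\ge q}(\Sigma_k)\to F^qW(P_k)$ is a quasi-isomorphism for each $k$, and $H^\bullet(F^qT)=H^\bullet(F^q)$.

The quotient $F^qT/F^qC$ is the total complex of a double complex. For fixed $n$, its cohomology in the cosimplicial direction is zero in degree $0$, and is $H^k(G_{n-q}W^n(P_\bullet))$ in degree $k\ge1$. By \eqref{eq:acyclic} this vanishes unless $n\ge2q$. So $F^qT/F^qC$ has no cohomology in degrees at most $2q$, and
\begin{equation}\label{eq:range}
H^j(F^qC)\to H^j(F^q)\ \text{ is bijective for $j\le2q$ and injective for $j=2q+1$.}
\end{equation}

On the other hand $W^n=G_{\dn{n/2}}W^n$, so $F^qC^n=C^n$ for $n\ge2q-1$. In even degree this gives
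\[
H^{2q}(C)=H^{2q}(F^qC)\cong H^{2q}(F^q).
\]
In odd degree it gives the factorization
\[
H^{2q+1}(F^{q+1})\cong H^{2q+1}(F^{q+1}C)\twoheadrightarrow H^{2q+1}(C)=H^{2q+1}(F^qC)\hookrightarrow H^{2q+1}(F^q).
\]
All these maps are induced by inclusions of subcomplexes of $T$, so they are compatible with the maps to $H^\bullet(T)=H^\bullet(B\Sigma)$.
\end{proof}

\begin{theorem}\label{thm:everything}
For every Lie groupoid, $\hat\kappa^\univ:H^\bullet(\hW(\Sigma)_\bas)\to H^\bullet(B\Sigma)$ is an isomorphism of algebras.
\end{theorem}
\begin{proof}
Evaluate on $P_\bullet$ a term $S^m\cI\otimes\Lambda^a\cE\otimes\Lambda^b\bar\cI\otimes S^c\cA$ of \eqref{eq:grhW}, with $m\ge1$. If $a\ge1$, it is acyclic by Proposition \ref{prop:vanishing}. If $a=0$, it is a summand of $\cI\otimes\cR$ for a $\Sigma$-module $\cR$, and it is acyclic by Lemma \ref{lem:Shapiro}. Direct limits are exact and $G$ is finite in each degree, so $\hW^n(P_\bullet)$ is acyclic for all $n$. Hence $\hW(\Sigma)_\bas\to\Tot\hW(P_\bullet)$ is a quasi-isomorphism.
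\end{proof}

\subsection{Optimality}
We now show that the bound $n/2$ does not come from our definition of connection.

\begin{definition}\label{def:notion}
A \textbf{notion of connection} for $\Sigma$ assigns to each bundle $P\to X$, contravariantly for bundle maps, a $C^\infty(X)$-module $\cV(P)$ and a non-empty affine space $\Conn(P)$ modelled on the algebraic tensor product $\Omega^1(X)\otimes_{C^\infty(X)}\cV(P)$.
\end{definition}

No finiteness or continuity condition is imposed. Principal connections are an example, with $\cV(P)=\Hom(\cA(P),C^\infty(X))$. So are principal $(\Sigma,\omega)$-connections, and linear connections on the vector bundle associated with a representation. Characteristic forms are defined as before.

\begin{theorem}\label{thm:optimal}
For a rule $P\mapsto c(P)\in H^n(X)$, the following are equivalent.
\begin{enumerate}
\item There is a class $c\in F^{\up{n/2}}H^n(B\Sigma)$ with $c(P)=\cl_P(c)$ for all $P$.
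\item There is a closed $\chi\in W^n(\Sigma)_\bas$ with $c(P)=[\kappa^\theta(\chi)]$ for all $(P,\theta)$.
\item For some notion of connection, there is a closed characteristic form $\chi$ with $c(P)=[\chi(P,\theta)]$ for all $P$ and all $\theta\in\Conn(P)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems \ref{thm:CW} and \ref{thm:cohomology} show that (1) implies (2), and (2) clearly implies (3).

Assume (3). Fix an element of $\Conn(P_0)$, and let $\theta_0,\dots,\theta_k\in\Conn(P_k)$ be its pullbacks along the projections $P_k\to P_0$. Let $\mathbb A^k\supset\Delta^k$ be the hyperplane $\sum t_i=1$ in $\R^{k+1}$. On the bundle $\mathbb A^k\times P_k$, consider $\theta^{(k)}:=\sum t_i\theta_i$. By naturality, the closed forms $\chi(\theta^{(k)})$ on $\mathbb A^k\times\Sigma_k$ are compatible with the face maps. By Stokes' theorem, their integrals $c_k\in\Omega^{n-k}(\Sigma_k)$ over $\Delta^k$ form, with the usual signs, a Bott-Shulman cocycle $c$ \cite{Dup}.

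On a chart $U\subset\Sigma_k$ with coordinates $y_j$, write $\theta_i-\theta_0=\sum_jdy_j\otimes w_{ij}$. The rule
\[
\bigl(f:X\to U,\ u_{ij}\in\Omega^1(X)\bigr)\longmapsto\chi\Bigl(f^*\theta_0+\sum u_{ij}\otimes f^*w_{ij}\Bigr)
\]
is a natural form. By Theorem \ref{thm:FH}, it is a polynomial in the $u_{ij}$ and $du_{ij}$ with coefficients in $\Omega(U)$. We obtain $\chi(\theta^{(k)})$ by substituting $u_{ij}=t_i\,dy_j$ and $du_{ij}=dt_i\wedge dy_j$. In every resulting monomial, the degree along $U$ is at least the degree along $\mathbb A^k$. So $c_k=0$ unless $n-k\ge k$, which means that $c\in F^{\up{n/2}}$.

Finally, let $\theta\in\Conn(P)$. On $\R\times\mathbb A^k\times Q_k$, take the connection $(1-\tau)\theta+\tau\gamma^*\theta^{(k)}$, where $\tau$ is the coordinate of $\R$. Applying $\chi$ and integrating over the simplices gives a cocycle on $\R\times X_\bullet$. Its restrictions to $\tau=0$ and $\tau=1$ are $\pi^*\chi(P,\theta)$ and $\gamma^*c$. These are therefore cohomologous, which proves (1).
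\end{proof}

\subsection{Consequences}\label{subs:consequences}
\begin{corollary}\label{cor:Morita}
The dga $W(\Sigma)_\bas$ is contravariant for morphisms of Lie groupoids, and Morita morphisms induce quasi-isomorphisms.
\end{corollary}
\begin{proof}
A morphism $\Phi:\Sigma\to\Sigma'$ induces maps $P_k\to P'_k$ of universal bundles. Pulling back $\beta$ along them, and $\phi$ along $d\Phi$, preserves \eqref{eq:mult} and \eqref{eq:E}. We obtain a filtered map of cosimplicial dgas $W(P'_\bullet)\to W(P_\bullet)$ extending $\Phi^*$. A Morita morphism induces a quasi-isomorphism $\Omega^q(\Sigma'_\bullet)\to\Omega^q(\Sigma_\bullet)$ for each $q$ \cite{Beh1}, hence on each $F^q$. Now apply Theorem \ref{thm:cohomology}.
\end{proof}

\begin{corollary}
If $H^k(\Omega^q(\Sigma_\bullet))=0$ for all $k>q$, then $\kappa^\univ$ is an isomorphism. This applies to every proper Lie groupoid.
\end{corollary}
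\begin{proof}
Under the hypothesis, $F^0/F^q$ has no cohomology above degree $2q-2$. So $H^n(F^q)\to H^n(B\Sigma)$ is surjective for $n\ge2q-1$ and bijective for $n\ge2q$, and Theorem \ref{thm:cohomology} applies. For proper groupoids the hypothesis is proved in \cite{AC2}.
\end{proof}

For the infinitesimal description, let $W^{k,q}(A)$ be the bigraded Weil algebra of \cite{AC1}, and let $d^h$ be the part of the differential that raises $k$. It has the canonical sub-dga
\[
I(A):=\bigoplus_{k<q}W^{k,q}(A)\ \oplus\ \bigoplus_q\ker\bigl(d^h|_{W^{q,q}(A)}\bigr),
\]
which for a Lie algebra is the algebra of invariant polynomials.

\begin{corollary}\label{cor:vanEst}
If the $s$-fibres of $\Sigma$ are $m$-connected, then $H^n(W(\Sigma)_\bas)\cong H^n(I(A))$ for $n\le2m+1$.
\end{corollary}
\begin{proof}
Put $F^q_A:=W^{\bullet,\ge q}(A)$. The $n$-cocycles of $I(A)$ are those of $F_A^{\up{n/2}}$. Such a cocycle is exact in $I(A)$ if and only if it is exact in $F_A^{\dn{n/2}}$. So $H^n(I(A))$ is given by the formula of Theorem \ref{thm:cohomology}, with $F_A$ in place of $F$.

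The van Est map of \cite{AC1} is, up to signs, a map of double complexes from the normalized Bott-Shulman complex to $W(A)$. By the main theorem of that paper, $H^k(\Omega^q(\Sigma_\bullet))\to H^k(W^{\bullet,q}(A))$ is bijective for $k\le m$ and injective for $k=m+1$. Hence $H^n(F^q)\to H^n(F_A^q)$ is bijective for $n\le q+m$ and injective for $n=q+m+1$. When $n\le2m+1$, it is therefore bijective for $q=\up{n/2}$ and injective for $q=\dn{n/2}$, so the two images are isomorphic.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Lie groups and transitive groupoids}
For a Lie group $G$, the module $\cE(P)$ consists of the invariant one-forms on $P$, and \eqref{eq:Atiyah} is dual to the classical Atiyah sequence. So principal connections are the classical ones. Since $\cT=0$, we get $W(G)_\bas=S(\mathfrak g^*)^G$ and the classical Chern-Weil map.

By Corollary \ref{cor:Morita}, $H^\bullet(W(\Sigma)_\bas)\cong S(\mathfrak g^*)^G$ for every transitive groupoid with isotropy group $G$. This includes the product of $G$ with the pair groupoid of $S^2$, which has no Cartan connection, because the induced action on $TS^2$ would parallelize the sphere.

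\subsection{Bundles of Lie groups}
For the trivial bundle of groups $S^1\times\R\to S^1$, the cohomology of $W(A,D)_{\omega\text{-bas}}$ can be $H^\bullet(S^1)\otimes\R[a]$ or $H^\bullet(S^1)$, according to the choice of $\omega$ \cite[\S6.1]{ADS}. The canonical answer follows from Corollary \ref{cor:vanEst}, since the fibres are contractible.

Here $W(A)=\Omega(S^1)\otimes_\R\Lambda[x]\otimes_\R\R[a]$, with $x$ of bidegree $(1,0)$, $a=dx$ and $d^h=0$. If $y$ is the angle, $I(A)$ is spanned over $C^\infty(S^1)$ by the elements $a^j$, $dy\,a^j$ and $dy\,x\,a^j$. So $H^n(W(\Sigma)_\bas)$ is $\R$ for $n=0,1$ and vanishes for odd $n\ge3$. For $n=2j\ge2$ it is $C^\infty(S^1)$, a function $f$ corresponding to the cocycle $fa^j+df\,x\,a^{j-1}$.

\subsection{\'Etale groupoids}
If $\Sigma$ is \'etale, then $A=0$ and the domain of \eqref{eq:ADS} consists of the invariant forms on $M$, so it vanishes above degree $\dim M$. By Theorem \ref{thm:optimal}, the Pontryagin classes of the bundle associated with $TM$ come from $W(\Sigma)_\bas$. Since $F^q=0$ for $q>\dim M$, the cohomology of $W(\Sigma)_\bas$ vanishes above degree $2\dim M$, which is the bound in Bott's vanishing theorem.

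\begin{example}[Infinite rank is necessary]
Let $T$ be Thompson's group of homeomorphisms of the circle. It is infinite, simple and finitely generated \cite{CFP}, and there is a non-zero class $e\in H^2(T,\R)$ \cite{GS}. Its finite dimensional representations are trivial, because finitely generated linear groups are residually finite.

Let $\Sigma=T\times S^2\tto S^2$ be the groupoid of the trivial action. A bundle over $X$ is a principal $T$-bundle together with a map $f:X\to S^2$. The class $c=e\times[S^2]$ has a representative in $\Omega^2(\Sigma_2)$. So it lies in $F^2H^4(B\Sigma)$ and comes from $W(\Sigma)_\bas$. It is non-zero on a bundle over $S\times S^2$, where $S$ is a closed oriented surface carrying a $T$-bundle that detects $e$.

Now take a notion of connection whose $\cV$ comes from a representation $V$ of finite rank. The group $T$ acts on $P_0$ by right translations. The induced affine action on $\Conn(P_0)$ has trivial linear part, so it is given by a homomorphism $T\to\Omega^1(S^2,V)$, which must vanish. Hence the pullbacks of a fixed element of $\Conn(P_0)$ along the local trivializations of any bundle agree on overlaps. They define a connection all of whose characteristic forms are pulled back from $S^2$, and so vanish in degree $4$. Thus no such notion of connection represents $c$.
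\end{example}

\subsection{A non-Hausdorff groupoid}\label{subs:nonHausdorff}
Let $\Sigma\tto\R$ be the quotient of the bundle of groups $\R\times\mathbb Z$ in which all fibres except the one over $0$ are collapsed. A bundle over $X$ determines a function $f:X\to\R$ and a principal $\mathbb Z$-bundle over $f^{-1}(0)$. Apply to the class of the latter the Mayer-Vietoris map, in sheaf cohomology, of the closed cover $\{f\le0\}$, $\{f\ge0\}$. This defines a characteristic class $c(P)\in H^2(X)$. It is non-zero for $X=S^2$, with $f$ the height function and with the universal covering of the equator.

Consider any auxiliary structure on bundles which, like connections and means, exists on $P_0$ and can be pulled back and combined by partitions of unity. On the bundle over $S^2$, combine the pullbacks of one structure on $P_0$ along local trivializations. Off the equator the trivialization is unique, so the result is pulled back from $P_0\to\R$ there. A natural $2$-form of this structure thus vanishes off the equator, hence everywhere, and cannot represent $c(P)$. So for non-Hausdorff groupoids no construction of this kind reaches all characteristic classes.

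\end{document}
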